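\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Invariant manifolds of parabolic tori and escaping clusters\\ in the $N$-body problem with arbitrary masses}
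\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of the $N$-body problem that split into clusters which separate parabolically or hyperbolically, while each cluster tends to a KAM torus or to a Kepler ellipse. The masses, the number of clusters, the dimension and the limiting central configuration are arbitrary. We prove that every expansive motion of the centers of mass can be combined with every orbit on the tori. The solutions that converge at a polynomial rate form an analytic manifold, whose dimension we compute. This removes the restrictions in a theorem of Baldom\'a, Fontich and Mart\'in, who treated two small escaping masses in the plane, and we also obtain the Gevrey expansions that they conjectured. Finally, we show that the tori cannot be replaced by arbitrary bounded motions: the planar three-body problem has an invariant torus almost none of whose orbits can be the limit when a fourth body escapes parabolically in a given direction.
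\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Parabolic tori at infinity}

As a model for what follows, take the real analytic system
\begin{equation}\label{model}
\dot u=-\tfrac13u^4,\qquad
\dot\zeta=u^3\big(F_0(\zeta)+uF_1(u,\zeta,\vp)\big),\qquad
\dot\vp=\omega+u^4F_2(u,\zeta,\vp),
\end{equation}
where $u\in\R$ and the vector $\zeta$ are small, $\vp\in\T^p$ and $F_0(0)=0$. The torus $\{u=0,\ \zeta=0\}$ is invariant. It is parabolic, in the sense that the linearization in the normal directions vanishes. In celestial mechanics such tori describe bodies that reach infinity with zero velocity while the others move quasiperiodically.

McGehee \cite{McG} constructed stable manifolds of parabolic orbits at infinity in three-body problems. Baldom\'a, Fontich and Mart\'in \cite{BFM20} treated one body escaping from a KAM torus of the planar $n$-body problem. In \cite{BFM24}, which is the work closest to this one, they developed a general theory of parabolic tori and applied it to two escaping bodies. Their Theorem~1.1 concerns the planar $(n+2)$-body problem. It requires the two escaping masses to be small, and the limiting configuration to be either equilateral or collinear with the heavy cluster in the middle. They leave open the cases of larger masses, of the other collinear configurations and of more escaping bodies. They also conjecture that the manifolds have polynomial approximations of Gevrey type.

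We settle these questions. We do not use or extend the general theorems of \cite{BFM24}, which apply to a wider class of vector fields than \eqref{model}. We use instead that $u=t^{-1/3}$ is explicit. In the time $s=\log t$, system \eqref{model} is an exponentially small perturbation of $\zeta'=F_0(\zeta)$, and the manifolds can be constructed whatever the spectrum of $DF_0(0)$ is.

\subsection{Escaping clusters in the $N$-body problem}\label{sec:intro2}

Let $N$ bodies of positive masses $m_i$ move in $\R^d$, $d\ge2$, with center of mass at the origin. Divide them into clusters $C_1,\dots,C_k$, $k\ge2$. The cluster $C_\alpha$ has mass $M_\alpha$, center of mass $x_\alpha$ and internal state $z_\alpha$, which consists of the positions $r_i$ and velocities of its bodies relative to $x_\alpha$. We write $z=(z_\alpha)$. The vector $x=(x_\alpha)$ lies in the space $\mathcal X=\{\sum M_\alpha x_\alpha=0\}$, of dimension $d(k-1)$, which we endow with the mass inner product. Collapsing each cluster to a point gives the $k$-body problem
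\begin{equation}\label{kbody}
\ddot x=\nabla U(x),\qquad U(x)=\sum_{\alpha<\beta}\frac{M_\alpha M_\beta}{|x_\alpha-x_\beta|}.
\end{equation}

For $v\in\mathcal X$, let $U_v$ be the part of this sum over the pairs with $v_\alpha=v_\beta$, and let
\[
\Phi(y)=U_v(y)+\tfrac19|y|^2 .
\]
A \emph{profile} is a pair $(v,a)$ in which $a$ is a critical point of $\Phi$. Thus each group of clusters with a common velocity forms a suitably normalized central configuration. Let $\iota$ be the number of negative eigenvalues of $D^2\Phi(a)$. For $v=0$, the completely parabolic case, $\iota$ is the usual Morse index of $a$. We call $a$ \emph{nondegenerate} if the critical points near $a$ form a manifold tangent to $\ker D^2\Phi(a)$. This holds if the central configurations involved are nondegenerate modulo rotations. A motion \emph{has profile $(v,a)$} if
\begin{equation}\label{profile}
x(t)=vt+t^{2/3}y(t),\qquad y(t)\to a\quad\text{as }t\to\infty .
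\end{equation}
Every solution of \eqref{kbody} whose mutual distances tend to infinity has a profile \cite{MS,WY}; see \cite{Wu2}.

By a \emph{torus} of the cluster $C_\alpha$ we mean a set $\TT_\alpha=\{I_\alpha=0,\ w_\alpha=0\}$, where $(\vp_\alpha,I_\alpha,w_\alpha)$ are analytic symplectic coordinates, the angles $\vp_\alpha$ are conjugate to $I_\alpha$, and the Hamiltonian of the isolated cluster is
\begin{equation}\label{torus}
H_\alpha=\text{const}+\omega_\alpha\cdot I_\alpha+O(|I_\alpha|^2).
\end{equation}
The variables $w_\alpha$ may be absent, and then $\TT_\alpha$ is Lagrangian. For a single body $\TT_\alpha$ is a point. The following are examples with $\omega_\alpha$ Diophantine:
\begin{itemize}[nosep]
\item the Lagrangian KAM tori used in \cite{BFM24};
\item every Kepler ellipse of a binary, in Poincar\'e variables;
\item the tori of the spatial planetary problem \cite{CP}, where $w_\alpha$ fixes the direction of the angular momentum.
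\end{itemize}
We write $\TT=\prod\TT_\alpha$ and $\omega=(\omega_\alpha)$. An \emph{orbit on $\TT$} is a motion $z^0(t)\in\TT$ of the isolated clusters.

\begin{theorem}\label{thm:main}
Let the masses and the profile $(v,a)$ be arbitrary, and let each $\omega_\alpha$ be Diophantine.
\begin{enumerate}[label=(\arabic*)]
\item For every solution $x^0$ of \eqref{kbody} with profile $(v,a)$ and every orbit $z^0$ on $\TT$, the $N$-body problem has a solution, defined for large $t$, such that
\begin{equation}\label{asym}
x-x^0\to0,\qquad \dot x-\dot x^0\to0,\qquad z-z^0=O(1/t).
\end{equation}
\item Conversely, let a solution have profile $(v,a)$ and satisfy $\dist(z,\TT)=O(t^{-\eps})$ for some $\eps>0$. Then \eqref{asym} holds for some such $x^0$ and a unique $z^0$.
\item Let $W^s$ be the set of initial conditions of the solutions, defined for $t\ge0$, with $|y-a|+\dist(z,\TT)=O(t^{-\eps})$ for some $\eps>0$. Then $W^s$ is an injectively immersed analytic manifold, and
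\begin{equation}\label{dim}
\dim W^s=d(k-1)+\iota+\dim\TT .
\end{equation}
The asymptotic phase $z^0(0)$ is an analytic submersion of $W^s$ onto $\TT$. If $a$ is nondegenerate, $W^s$ contains all the solutions in (2) that are defined for $t\ge0$.
\item Suppose that $v=0$ and that the whole vector $\omega$ is Diophantine with exponent $\tau$. Then, near infinity, $W^s$ has a parametrization with an asymptotic expansion in $u=t^{-1/3}$ of Gevrey class $(\tau+1)/3$, in the sense of Theorem~\ref{thm:gevrey}.
\end{enumerate}
\end{theorem}

Reversing time gives the unstable manifolds. Parts (1)--(3) assume nothing about the relations between frequencies of different clusters, so identical clusters are allowed. In the setting of \cite{BFM24} we obtain the following.

\begin{corollary}\label{cor:planar}
Consider the planar $(n+2)$-body problem with arbitrary positive masses, reduced by translations and rotations at any value of the angular momentum. Let $\TT$ be a Lagrangian Diophantine torus of the first $n$ bodies, and let $v=0$. The solutions in Theorem~\ref{thm:main}(2) form an analytic manifold of dimension $3+2(n-1)$ for each equilateral configuration, and of dimension $4+2(n-1)$ for each of the three collinear ones.
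\end{corollary}

The collinear manifold of \cite{BFM24} has dimension $2+2(n-1)$. So, even for small masses, it is a submanifold of codimension two of the stable set. When the only nontrivial cluster is a binary, part (4) gives the class $1/3$; compare the estimates for restricted three-body problems in \cite{BFM17}.

When every cluster is a single body, the manifold structure goes back to Saari and Hulkower \cite{SH} and Saari \cite{Saa}. Such expansive motions have also been constructed by variational and functional analytic methods \cite{MV,BDFT,PT}. Recent work describes their asymptotics and stable manifolds in detail \cite{Wu1,Wu2,YZ}, and the logarithmic time is used there too \cite{Wu2}. These papers do not treat bounded clusters. The new difficulty is the tidal force on a cluster, which decays like $t^{-2}$. A force of this size can change the actions by $1/t$, and hence the phases by $\log t$.

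\subsection{Tori that are not Diophantine}

It is natural to ask whether Theorem~\ref{thm:main}(1) holds for every bounded collision-free motion $z^0$. For perturbations that decay fast enough, asymptotically quasiperiodic solutions exist with no arithmetic condition \cite{CL,Sca,ST}. At the rate $t^{-2}$, the manifold survives for all nonresonant frequencies, but the answer to the question is negative.

\begin{theorem}\label{thm:nondio}
\begin{enumerate}[label=(\arabic*)]
\item Assume only that each $\omega_\alpha$ has rationally independent components. The initial conditions of the solutions with $y-a=O(t^{-\eps})$ for some $\eps>0$ and $\dist(z,\TT)=O(1/t)$ form a nonempty injectively immersed topological manifold of dimension \eqref{dim}.
\item For suitable masses, the planar three-body problem has a Lagrangian torus $\TT$, which becomes Diophantine after reduction by rotations, with the following property. Add one or two bodies of arbitrary masses, each as a separate cluster, and fix any profile $(0,a)$. The orbits $z^0$ on $\TT$ for which some solution with this profile satisfies $z-z^0\to0$ fill exactly two subtori of codimension one.
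\end{enumerate}
\end{theorem}

Part (2) follows from a necessary and sufficient condition, Proposition~\ref{prop:lock}: the orbit has to be a critical point of the mean tidal potential. This is a form of phase locking, a phenomenon studied for oscillators with decaying perturbations in \cite{Sul}.

We do not remove the polynomial rate from Theorem~\ref{thm:main}(2) in general; see Remark~\ref{rem:rate} for two cases in which it can be dropped. Nor do we prove that the Gevrey class is optimal.

\subsection{Structure of the paper}

Section~\ref{sec:results} states the general results on parabolic tori. Section~\ref{sec:post} proves the \emph{a posteriori} result and Section~\ref{sec:gevrey} the Gevrey estimates. Theorem~\ref{thm:main} and Corollary~\ref{cor:planar} are proved in Section~\ref{sec:nbody}, and Theorem~\ref{thm:nondio} in Section~\ref{sec:nondio}. The torus of Theorem~\ref{thm:nondio}(2) is constructed in Appendix~\ref{app}.

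\section{Invariant manifolds of parabolic tori}\label{sec:results}

\subsection{Notation and small divisors}

We set $\T^p=(\R/2\pi\mathbb Z)^p$. A dot denotes $d/dt$ and a prime denotes $d/ds$, where $s=\log t$. The letter $C$ stands for constants that may change from line to line. We write $[g]$ for the average of $g$ over $\vp\in\T^p$, and $\tilde g=g-[g]$.

A vector $\omega\in\R^p$ is Diophantine with exponent $\tau\ge p-1$ if $|l\cdot\omega|\ge c|l|^{-\tau}$ for some $c>0$ and all $l\in\mathbb Z^p\setminus\{0\}$. We denote by $\DD g$ the solution of $\omega\cdot\partial_\vp(\DD g)=g$ obtained by dividing each Fourier coefficient $g_l$ by $i\,l\cdot\omega$. If $g$ is analytic, and the divisors of its nonzero coefficients are bounded below by a power of $1/|l|$, then $\DD g$ is analytic. In the Diophantine case there is the following sharp estimate.

\begin{lemma}[R\"ussmann \cite{Rus}]\label{lem:russ}
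If $\omega$ is Diophantine with exponent $\tau$, $g$ is holomorphic for $|\Im\vp|<\rho$ and $[g]=0$, then for $0<\delta<\rho$
\[
\sup_{|\Im\vp|<\rho-\delta}|\DD g|\le C\delta^{-\tau}\sup_{|\Im\vp|<\rho}|g| .
\]
\end{lemma}

\subsection{Set up and main results}

Consider the equation
\begin{equation}\label{abs}
\zeta'=A\zeta+\NN(s,\zeta,\lambda),
\end{equation}
where $A$ is a real matrix and $\lambda\in\T^p$ is a parameter. We assume that $\NN$ is continuous for large $s$, holomorphic for small $|\zeta|$ and $|\Im\lambda|$, and real for real arguments. We also assume that, uniformly in $\lambda$,
\begin{equation}\label{hyp}
\NN(s,0,\lambda)=O(e^{-s/3}),\qquad \partial_\zeta\NN\to0\quad\text{as }(s,\zeta)\to(\infty,0).
\end{equation}
The first condition says that $\zeta=0$ is an approximate solution.

Fix $\gamma\in(0,1/3)$ such that no eigenvalue of $A$ has real part $-\gamma$. Let $\EE^-$ and $\EE^+$ be the spectral subspaces of the eigenvalues with real part less than and greater than $-\gamma$, with projections $\Pi^\pm$. Put $\|\zeta\|_S=\sup_{s\ge S}e^{\gamma(s-S)}|\zeta(s)|$. The next result is a version of the classical Lyapunov--Perron theorem \cite[Ch.~13]{CoLe}.

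\begin{theorem}[A posteriori result]\label{thm:post}
There is $K\ge1$ such that the following holds for every small $\delta>0$ and all large $S$.
\begin{enumerate}[label=(\alph*)]
\item For each $\lambda$ and each $\xi\in\EE^-$ with $|\xi|<\delta$, equation \eqref{abs} has a unique solution with $\Pi^-\zeta(S)=\xi$ and $\|\zeta\|_S\le3K\delta$. It extends holomorphically in $(\xi,\lambda)$, and $\|\zeta\|_S\le2K(|\xi|+e^{-S/3})$.
\item The derivatives $\partial_\xi\Pi^+\zeta(S)$ and $\partial_\lambda\zeta(S)$ tend to $0$ as $(\xi,S)\to(0,\infty)$.
\item Let $0\le\eps\le\gamma$, and suppose that no eigenvalue has real part in $[-\gamma,-\eps]$. Every solution that is $o(e^{-\eps s})$ is, for all large $S$, one of the solutions in (a).
\end{enumerate}
\end{theorem}

In \eqref{model}, put $u=t^{-1/3}$ and $\vp=\omega t+\lambda+\psi$. Then $(\zeta,\psi)$ satisfies an equation of type \eqref{abs}, with matrix $\operatorname{diag}(DF_0(0),0)$. Split $\zeta=(\xi,\eta)\in\EE^-\oplus\EE^+$ according to $DF_0(0)$. By (b), the map $\lambda\mapsto\lambda+\psi(S)$ is a diffeomorphism of $\T^p$ for small $\xi$ and large $S$. Hence the values at time $S$ of the solutions in (a) form a graph
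\begin{equation}\label{graph}
\eta=h(u,\xi,\vp),\qquad u=e^{-S/3}.
\end{equation}
By (c), every orbit with $u>0$ and $\zeta=o(u^{3\gamma})$ eventually lies on it.

\begin{theorem}[Gevrey approximation]\label{thm:gevrey}
Let $\omega$ in \eqref{model} be Diophantine with exponent $\tau$, and let $\sigma=(\tau+1)/3$. There are $\rho_0,C>0$ and functions $h_j(\xi,\vp)$, holomorphic for $|\xi|,|\Im\vp|<\rho_0$, such that $|h_j|\le C^{j+1}j!^\sigma$ and
\[
\Big|h(u,\xi,\vp)-\sum_{j<n}h_j(\xi,\vp)u^j\Big|\le C^{n+1}n!^\sigma u^n
\]
for all $n\ge1$, all real $\vp$ and $\xi$ with $|\xi|<\rho_0$, and $0<u<\rho_0$.
\end{theorem}

Expanding the $h_j$ in powers of $\xi$ gives polynomial approximations of the manifold to every order.

\section{Proof of the \emph{a posteriori} result}\label{sec:post}

There are $K_0,\beta>0$ such that, for $s\ge0$,
\begin{equation}\label{dich}
|e^{sA}\Pi^-|\le K_0e^{-(\gamma+\beta)s},\qquad |e^{-sA}\Pi^+|\le K_0e^{(\gamma-\beta)s}.
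\end{equation}
By variation of constants, a function with small norm $\|\zeta\|_S$ solves \eqref{abs} with $\Pi^-\zeta(S)=\xi$ if and only if it is a fixed point of
\begin{equation}\label{perron}
\mathcal F(\zeta)(s)=e^{(s-S)A}\xi+\int_S^se^{(s-r)A}\Pi^-\NN\,dr-\int_s^\infty e^{(s-r)A}\Pi^+\NN\,dr,
\end{equation}
where $\NN=\NN(r,\zeta(r),\lambda)$. The two integrals define a linear operator of norm at most $2K_0/\beta$. Since $\gamma<1/3$, \eqref{hyp} gives $\|\mathcal F(0)\|_S\le K(|\xi|+e^{-S/3})$ for some $K\ge K_0$. Take $\delta$ small and then $S$ large, with $e^{-S/3}\le\delta/2$. By \eqref{hyp}, $\mathcal F$ has Lipschitz constant at most $1/2$ on the ball of radius $3K\delta$, so it maps this ball into itself. The same holds for complex $(\xi,\lambda)$. The fixed point is a uniform limit of holomorphic iterates and has norm at most $2\|\mathcal F(0)\|_S$. This proves (a).

Differentiating \eqref{perron} gives $\|\partial_\xi\zeta\|_S\le2K$, and then $|\partial_\xi\Pi^+\zeta(S)|\le C\sup|\partial_\zeta\NN|$, where the supremum is taken along the solution. It tends to $0$ by (a) and \eqref{hyp}. The claim on $\partial_\lambda\zeta$ follows from (a) and Cauchy's estimate. This proves (b).

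For (c), note that the proof of (a) also works with $\eps$ in place of $\gamma$, with the same subspaces. Let $\zeta=o(e^{-\eps s})$, and let $\zeta_S$ be the solution in (a) with $\xi=\Pi^-\zeta(S)$. In the norm with exponent $\eps$, both $\zeta$ and $\zeta_S$ tend to $0$ as $S\to\infty$. By uniqueness they coincide for large $S$. \qed

\section{Gevrey approximation of the invariant manifolds}\label{sec:gevrey}

\subsection{The cohomological equations}

Theorem~\ref{thm:post}, applied to $\zeta'=F_0(\zeta)$, gives a holomorphic locally invariant graph $\eta=h_0(\xi)$ tangent to $\EE^-$ at $0$. Replacing $\eta$ by $\eta-h_0(\xi)$, we may assume that $h_0=0$. Write $F_0+uF_1=(F^-,F^+)$. Let $f(\xi)$ and $B(\xi)$ be the values of $F^-$ and $\partial_\eta F^+$ at $u=0$, $\eta=0$. There $F^+$ vanishes.

The graph of a function $g(u,\xi,\vp)$ is invariant when
\[
\RR(g):=\LL g+\QQ(g)-u^{-3}\omega\cdot\partial_\vp g=0,
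\]
where, evaluating $F^\pm$ and $F_2$ at $\eta=g$,
\[
\LL g=\tfrac13u\,\partial_ug-\partial_\xi g\,f+Bg,\qquad
\QQ(g)=(F^+-Bg)-\partial_\xi g\,(F^--f)-u\,\partial_\vp g\,F_2 .
\]
Substitute $g=\sum_{j\ge1}h_ju^j$. The coefficient $\QQ_j$ of $u^j$ in $\QQ(g)$ depends only on $h_1,\dots,h_{j-1}$. With $\LL_j=j/3-f\cdot\partial_\xi+B$, the equation becomes
\begin{equation}\label{cohom}
\LL_j([h_j])=-[\QQ_j],\qquad
\tilde h_{j+3}=\DD\big(\LL_j\tilde h_j+\tilde\QQ_j\big),\qquad
\tilde h_1=\tilde h_2=\tilde h_3=0 .
\end{equation}

Choose an adapted Hermitian norm and $\rho>0$ small, so that the forward flow $\phi_s$ of $f$ maps each complex ball $|\xi|<\rho'\le\rho$ into itself. Let $M(s,\xi)$ solve $M'=B(\phi_s\xi)M$ with $M(0,\xi)=\mathrm{Id}$. By \eqref{dich} and Gronwall's lemma, $|M^{-1}|\le Ce^{\gamma s}$ if $\rho$ is small. Since $\gamma<1/3$, the formula
\begin{equation}\label{inverse}
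\LL_j^{-1}g(\xi)=\int_0^\infty e^{-js/3}M(s,\xi)^{-1}g(\phi_s\xi)\,ds
\end{equation}
inverts $\LL_j$, with norm at most $C/j$ on each of these balls. So \eqref{cohom} determines all the $h_j$.

\subsection{Bounds for the coefficients}

We use Nagumo norms, as in \cite{CRSS}. For $0<\delta<1$ let $\Omega_\delta=\{|\xi|,|\Im\vp|<\rho(1-\delta)\}$. For $q\ge0$ put
\[
|g|_q=\sup_{0<\delta<1}\delta^q\sup_{\Omega_\delta}|g| .
\]
These norms decrease with $q$, and $|g_1g_2|_{q_1+q_2}\le|g_1|_{q_1}|g_2|_{q_2}$. Apply Cauchy's estimate and Lemma~\ref{lem:russ} between $\Omega_{\delta(q+1)/(q+2)}$ and $\Omega_\delta$. Together with \eqref{inverse}, this gives
\begin{equation}\label{nagumo}
|\partial_{\xi,\vp}g|_{q+1}\le C(q+1)|g|_q,\qquad
|\DD g|_{q+\tau}\le C(q+1)^\tau|g|_q,\qquad
|\LL_j^{-1}g|_q\le Cj^{-1}|g|_q .
\end{equation}

Put $m=\tau+1$, $q_j=mj-1$, $a_j=|h_j|_{q_j}$ and $\mathsf a(u)=\sum a_ju^j$. As a power series in $(u,\eta)$, the function $F^+-B\eta$ has no constant term and no term linear in $\eta$ alone. The functions $F^--f$ and $uF_2$ have no constant term. The coefficients of these series grow at most geometrically. Since $q_i+1+q_{j-i}=q_j$, \eqref{nagumo} gives $|\QQ_j|_{q_j}\le Cj\Psi_j$, where $\Psi_j$ is the coefficient of $u^j$ in
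\[
\Psi(u,\mathsf a)=\frac{u+(u+\mathsf a)^2}{1-C(u+\mathsf a)}.
\]
Note that $\Psi_j$ depends only on $a_1,\dots,a_{j-1}$. Moreover $|\LL_j\tilde h_j|_{q_j+1}\le Cja_j$ and $q_j+1+\tau\le q_{j+3}$. Hence \eqref{cohom} yields
\begin{equation}\label{rec}
a_j\le C_1\Psi_j+C_1j^{\tau+1}(a_{j-3}+\Psi_{j-3}),
\end{equation}
where terms with index less than $1$ are zero.

Fix $n\ge1$ and let $r=c(n+2)^{-\sigma}$, with $c>0$ small and independent of $n$. Then $j^{\tau+1}r^3\le c^3$ for $j\le n+2$. By \eqref{rec}, the sums $\Sigma_l=\sum_{j\le l}a_jr^j$ satisfy
\[
\Sigma_l\le C_1\Psi(r,\Sigma_{l-1})+C_1c^3\big(\Sigma_{l-1}+\Psi(r,\Sigma_{l-1})\big),\qquad l\le n+2 .
\]
For small $c$ we have $\Psi(r,3C_1r)\le2r$, and induction on $l$ gives $\Sigma_l\le3C_1r$. Setting $r_1=2^{-m-1}r$, we obtain
\begin{equation}\label{sum}
\sum_{j\le n+2}(2r_1)^j\sup_{\Omega_{1/2}}|h_j|\le3C_1r .
\end{equation}
In particular $|h_n|\le C^{n+1}n!^\sigma$ on $\Omega_{1/2}$.

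\subsection{End of the proof of Theorem~\ref{thm:gevrey}}

Let $g=\sum_{j\le n+2}h_ju^j$. By \eqref{cohom}, $\RR(g)$ is holomorphic in $u$ and vanishes to order $n$ at $u=0$. By \eqref{sum} and Cauchy's estimate, $|\RR(g)|\le Cr^{-2}$ for $|u|=r_1$ on $\Omega_{3/4}$. The maximum principle gives
\[
|\RR(g)|\le Cr^{-2}(|u|/r_1)^n\qquad\text{for }|u|\le r_1 .
\]

Take a point of the graph \eqref{graph} with $\xi$ small and $u=e^{-S/3}\le r_1$. Along its orbit, $\zeta$ stays small and is $O(e^{-\gamma s})$. So $\Delta=\eta-g(u,\xi,\vp)$ is $O(e^{-\gamma s})$. By the mean value theorem,
\[
\Delta'=(B(0)+b(s))\Delta+\RR(g).
\]
The matrix $b(s)$ is small, uniformly in $n$, because $u$, $\zeta$ and $\partial_{\xi,\vp}g=O(r)$ are small. By \eqref{dich}, the backward evolution of the homogeneous equation grows at most at some rate $\gamma'<\gamma$. We can therefore integrate from infinity, and
\[
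|\Delta(S)|\le C\int_S^\infty e^{\gamma'(s-S)}|\RR(g)|\,ds\le Cr^{-2}(u/r_1)^n .
\]
Using \eqref{sum} for the last three terms of $g$, we get
\[
\Big|h-\sum_{j<n}h_ju^j\Big|\le Cr^{-2}(u/r_1)^n .
\]
For $u>r_1$ the same bound follows directly from \eqref{sum}, because $h$ is bounded. Finally, $r^{-2}r_1^{-n}\le C^{n+1}n!^\sigma$. \qed

\section{Escaping clusters in the $N$-body problem}\label{sec:nbody}

\subsection{The equations near infinity}\label{sec:eqs}

The energy is $\frac12|\dot x|^2-U(x)+H_0(z)-V(x,z)$, where $H_0=\sum H_\alpha$ and
\[
V=\sum_{\alpha<\beta}\ \sum_{i\in C_\alpha,\,j\in C_\beta}m_im_j\Big(\frac1{|x_\alpha-x_\beta+r_i-r_j|}-\frac1{|x_\alpha-x_\beta|}\Big).
\]
Put $x=vt+t^{2/3}y$. The estimates below hold for large real $t$, uniformly for $(y,y',z)$ in a small complex neighborhood of $\{(a,0)\}\times\TT$. The error terms are holomorphic, so bounds by powers of $t$ also hold for their derivatives in these variables.

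Expand $V$ in powers of $r_i$ and $r_j$. Since $\sum_{i\in C_\alpha}m_ir_i=0$, the terms linear in $r_i$, or linear in $r_j$, cancel. The expansion therefore starts at degree two, and the first terms involving two internal states have degree four. The distance $|x_\alpha-x_\beta|$ is of order $t^{2/3}$ if $v_\alpha=v_\beta$, and of order $t$ otherwise. Hence
\begin{equation}\label{tidal}
V=t^{-2}V_2(y,z)+t^{-8/3}V_3(y,z)+O(t^{-3}),\qquad \nabla_xV=O(t^{-8/3}),
\end{equation}
and \emph{$V_2$ and $V_3$ are sums of terms each of which depends on only one $z_\alpha$}.

We also have $\nabla U(x)=t^{-4/3}\nabla U_v(y)+O(t^{-2})$. So the equation $\ddot x=\nabla U+\nabla_xV$ becomes
\begin{equation}\label{yeq}
y''+\tfrac13y'=\nabla\Phi(y)+O(t^{-2/3}).
\end{equation}
The exponents of the limit equation at $(a,0)$ are the roots of
\begin{equation}\label{roots}
\nu^2+\nu/3=\mu,\qquad \mu\in\operatorname{Spec}D^2\Phi(a).
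\end{equation}
One root has negative real part if $\mu\ge0$, and both do if $\mu<0$. The only root on the imaginary axis is the simple root $\nu=0$ for $\mu=0$.

Collect the coordinates of all the clusters in $(\vp,I,w)$. By \eqref{torus} and \eqref{tidal},
\begin{equation}\label{zeq}
\dot\vp=\omega+O(|I|+t^{-2}),\qquad \dot w=O(|I|^2+t^{-2}),\qquad \dot I=-\partial_\vp H_0+\partial_\vp V .
\end{equation}
Assume now that each $\omega_\alpha$ is Diophantine, and define
\[
\chi(t,y,\vp,w)=\DD\,\partial_\vp\big(t^{-2}V_2+t^{-8/3}V_3\big)\big|_{I=0}=O(t^{-2}).
\]
This is well defined: the derivative with respect to $\vp_\alpha$ has zero average and depends on no angles other than $\vp_\alpha$. From \eqref{tidal}, \eqref{zeq} and $\dot y=y'/t$ we get
\begin{equation}\label{Ieq}
\frac d{dt}(I-\chi)=-\partial_\vp H_0+O(t^{-2}|I|+t^{-3}).
\end{equation}
Introduce $\psi$ and $J$ by $\vp=\omega t+\lambda+\psi$ and $I=\chi+t^{-4/3}J$. For bounded $J$ we have $\partial_\vp H_0=O(|I|^2)=O(t^{-8/3})$, and so
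\begin{equation}\label{slow}
\psi'=O(t^{-1/3}),\qquad J'=\tfrac43J+O(t^{-1/3}),\qquad w'=O(t^{-1}).
\end{equation}

\subsection{Rates of convergence}

\begin{lemma}\label{lem:rate}
Let a solution have profile $(v,a)$.
\begin{enumerate}[label=(\alph*)]
\item If $\dist(z,\TT)=O(t^{-\eps})$ for some $\eps>0$, then $I=O(t^{-2})$, $w=O(1/t)$, and $\psi=O(1/t)$ for a unique $\lambda$. In particular $J=O(t^{-2/3})$.
\item If $z$ tends to $\TT$, then $y'\to0$. If moreover $y-a$ is bounded by a negative power of $t$, or $a$ is nondegenerate, then $(y-a,y')$ is bounded by a negative power of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $m$ with $m\eps\ge3$. In each cluster, remove successively the dependence on $\vp_\alpha$ from the terms of degree $2,\dots,m-1$ in $I_\alpha$. This is the usual Birkhoff normalization. It is not affected by $w_\alpha$, since the bracket of two terms of degrees $j,j'\ge2$ in $I_\alpha$ has degree at least $j+j'-1$. It changes $\vp$ by $O(|I|)$ and $(I,w)$ by $O(|I|^2)$, which does not alter the claim. We may thus assume that $\partial_\vp H_0=O(|I|^m)=O(t^{-3})$.

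Integrating \eqref{Ieq} from infinity gives first $I=O(1/t)$, and then $I=O(t^{-2})$. The other estimates follow from \eqref{zeq}.

(b) Regard \eqref{yeq} as a first order linear equation for $y'$, with right hand side tending to $0$. This gives $y'\to0$, at a polynomial rate if $y\to a$ at a polynomial rate.

Let $a$ be nondegenerate. Take coordinates $(\zeta_1,\zeta_2)$ centered at $(y,y')=(a,0)$ in which the equilibria of the limit equation are $\{\zeta_2=0\}$. Along the solution,
\[
\zeta_1'=O(|\zeta_2|+e^{-2s/3}),\qquad \zeta_2'=(A_2+o(1))\zeta_2+O(e^{-2s/3}),
\]
and $A_2$ is hyperbolic by \eqref{roots}. Apply Theorem~\ref{thm:post}(c), with $\eps=0$ and $\gamma$ small, to the second equation, regarded as a linear one. It shows that $\zeta_2$ decays exponentially in $s$. Then so does $\zeta_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part (1).} Put $x=x^0+\Delta$, so that $y=y^0+t^{-2/3}\Delta$. Here $(y^0,{y^0}')\to(a,0)$, by Lemma~\ref{lem:rate}(b) for single bodies. We have
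\begin{equation}\label{Delta}
\Delta''-\Delta'=t^2\big(\nabla U(x^0+\Delta)-\nabla U(x^0)\big)+t^2\nabla_xV .
\end{equation}
The last term is $O(t^{-2/3})$, and $t^2D^2U(x^0+\Delta)\to D^2U_v(a)$ uniformly for bounded $\Delta$. By \eqref{slow}, the vector $(\Delta,\Delta',\psi,J,w)$ satisfies an equation of type \eqref{abs}--\eqref{hyp}. Take $\xi=0$ in Theorem~\ref{thm:post}, and let $\lambda$ be the phase of $z^0(0)$. We obtain a solution for which this vector is $O(t^{-\gamma})$. Lemma~\ref{lem:rate}(a) then gives \eqref{asym}.

\emph{Part (2).} Lemma~\ref{lem:rate}(a) provides $z^0$. It is unique because the flow on $\TT$ is linear. We look for $x^0=x+\Delta$. The equation for $\Delta$ is \eqref{Delta} with $x$ in place of $x^0$, and with the known function $-t^2\nabla_xV(x(t),z(t))$ as its last term. Theorem~\ref{thm:post} gives a solution with $\Delta,\Delta'\to0$.

\emph{Part (3).} By \eqref{yeq} and \eqref{slow}, the vector $\zeta=(y-a,y',\psi,J,w)$ satisfies an equation of type \eqref{abs}--\eqref{hyp}. The eigenvalues of $A$ are $0$, $4/3$ and the roots \eqref{roots}. Take $\gamma$ so small that none has real part in $[-\gamma,0)$. Then
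\[
\dim\EE^-=d(k-1)+\iota .
\]

Let $\mathcal K_S(\xi,\lambda)$ be the state at time $T=e^S$ of the solution in Theorem~\ref{thm:post}(a). The map $\mathcal K_S$ is analytic. It is injective, since the solution determines $\lambda=\lim(\vp-\omega t)$, and then $\xi$. For small $\delta$ and large $S$ it is an immersion, by Theorem~\ref{thm:post}(b). Let $W_S$ be the set of points that the flow takes into the image of $\mathcal K_S$ in time $T$. It is an immersed manifold of dimension \eqref{dim}, parametrized by an open set of values of $(\xi,\lambda)$.

By Lemma~\ref{lem:rate} and Theorem~\ref{thm:post}(c), $W^s=\bigcup_SW_S$. The solutions in a given $W_S$ decay uniformly, so $W_S\subset W_{S'}$ for all large $S'$. The inclusion is given by the analytic map $(\xi,\lambda)\mapsto(\Pi^-\zeta(S'),\lambda)$. It is an injective immersion between manifolds of equal dimension, hence an open embedding. This defines the analytic structure of $W^s$.

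The asymptotic phase is the coordinate $\lambda$, so it is a submersion. The conditions defining $W^s$ are invariant under shifts of time. Hence $\mathcal K_S(\xi,\lambda)$ itself belongs to $W^s$, with phase $\lambda+\omega T$. So $W^s$ is nonempty and every phase occurs. The last claim of (3) is Lemma~\ref{lem:rate}(b).

\emph{Part (4).} Let $v=0$ and $u=t^{-1/3}$. The functions $u^{-6}V$, $u^{-8}\nabla_xV$ and $u^{-6}\chi$ are holomorphic in $u$ at $0$. So the error terms in \eqref{yeq} and \eqref{slow} are meromorphic at $u=0$, and since they are $O(u)$ they are holomorphic multiples of $u$. Thus $u$, $\zeta=(y-a,y',J,w)$ and $\vp$ satisfy a system of the form \eqref{model}. The formulas
\[
x=u^{-2}y,\qquad \dot x=u\big(y'+\tfrac23y\big),\qquad I=\chi+u^4J
\]
send its orbits with $u>0$ to solutions of the $N$-body problem. They map the graph \eqref{graph} into $W^s$, and every solution in $W^s$ eventually lies in the image. In this parametrization the origin of time is a redundant parameter. Theorem~\ref{thm:gevrey} applies to the graph. \qed

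\subsection{The planar $(n+2)$-body problem}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
For all masses, the planar central configurations of three bodies are nondegenerate modulo rotations. The index is $0$ for the equilateral ones and $1$ for the collinear ones \cite{Moe}. So $\dim W^s=4+\iota+2(n-1)$.

Identify the plane with $\mathbb C$. The total angular momentum is
\[
\Theta=t^{1/3}\langle iy,y'\rangle+G(z),
\]
where $G$ is the angular momentum of the cluster. The vector $e=(ia,-ia/3)\in\EE^-$ is an eigenvector with exponent $-1/3$. The derivative of $\langle iy,y'\rangle$ along $e$ at $(a,0)$ is $-|a|^2/3$. Take any point of $W^s$ and use the chart $\mathcal K_S$ with $S\to\infty$. By Theorem~\ref{thm:post}(b),
\[
\partial_e\Theta=T^{1/3}\big(-|a|^2/3+o(1)\big)\ne0 .
\]
Similarly, for fixed small $r>0$, $\Theta(\mathcal K_S(\pm re,\lambda))\to\mp\infty$ as $S\to\infty$. By continuity, $\Theta$ is a submersion of $W^s$ onto $\R$.

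The function $G$ is constant on $\TT$, since the orbits are dense. As $\TT$ is Lagrangian, it is therefore invariant under rotations. A nontrivial rotation thus maps $W^s$ to the disjoint manifold associated with the rotated configuration. The generator of rotations is nowhere tangent to $W^s$: its $y$-component tends to $ia$ along the flow, while that of a tangent vector tends to $0$, by Theorem~\ref{thm:post}(a) and Cauchy's estimate. Each level set of $\Theta$ in $W^s$ is therefore injectively immersed in the reduced space. Its dimension is $3+\iota+2(n-1)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:gevrey} holds for every admissible $\gamma<1/3$. By \eqref{roots}, $\dim\EE^-=d(k-1)-\iota$ when $\gamma$ is close to $1/3$. For a collinear configuration of three clusters, this choice gives a strong stable submanifold of reduced dimension $2+2(n-1)$, which is the dimension found in \cite{BFM24}. So this submanifold has a Gevrey expansion too.
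\end{remark}

\section{Tori that are not Diophantine}\label{sec:nondio}

Write $H_0=\text{const}+\omega\cdot I+\frac12\Gamma(\vp,w)I\cdot I+O(|I|^3)$, and put $P=tI$. From now on $V_2$ is evaluated at $I=0$. For bounded $P$, \eqref{tidal} and \eqref{zeq} give
\begin{equation}\label{Peq}
\psi'=\Gamma P+O(t^{-1}),\qquad P'=P+Y+O(t^{-2/3}),\qquad w'=O(t^{-1}),
\end{equation}
where $Y=\partial_\vp\big(V_2-\frac12\Gamma P\cdot P\big)$.

\subsection{Nonresonant frequencies}

\begin{proof}[Proof of Theorem~\ref{thm:nondio}(1)]
Each component of $Y$ has zero average and depends on the angles of only one cluster. Fix a bounded range for $P$. Given $\delta>0$, choose a Fourier truncation $Y_\delta$ with $|Y-Y_\delta|\le\delta^2$ on a fixed complex neighborhood, and put $\hat P=P-t^{-1}\DD Y_\delta$. For large $t$,
\[
\hat P'=\hat P+R,
\]
where $R$ and its first derivatives are $O(\delta^2)$. Along a solution with bounded $P$ we therefore have
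\begin{equation}\label{Pint}
\hat P(s)=-\int_s^\infty e^{s-r}R\,dr .
\end{equation}
Since $\delta$ is arbitrary, $P\to0$ along every such solution.

Let $\zeta=(y-a,y',w)$. Its equation is autonomous up to terms that are $O(e^{-2s/3})$, together with their derivatives. Take $\gamma$ small, as in the proof of Theorem~\ref{thm:main}(3). Consider the continuous triples $(\zeta,\psi,\hat P)$ on $[S,\infty)$ with
\[
\|\zeta\|_S\le3K\delta,\qquad |\psi(s)|\le s-S,\qquad |\hat P|\le\delta .
\]
They form a complete space for the distance given by the norm
\[
\|\zeta\|_S+\sup_{s\ge S}e^{-\gamma(s-S)}\big(|\hat P|+\delta|\psi|\big).
\]
Define an operator by \eqref{perron} for $\zeta$, by \eqref{Pint} for $\hat P$, and by integration of $\psi'$ from $\psi(S)=0$. For small $\delta$ and large $S$ it preserves this space.

The Lipschitz constant of the $\zeta$-component is at most $\frac12+C\delta^{-1}e^{-2S/3}$, since $2\gamma<2/3$. That of the $\hat P$-component is $O(\delta)$, by the bound on the derivatives of $R$. That of $\delta\psi$ is also $O(\delta)$, because the derivatives of $\psi'$ are bounded and the one with respect to $\psi$ is $O(\delta)$. So the operator is a contraction. Its fixed point is continuous in $(\xi,\lambda)$, and the states at time $e^S$ form a continuous graph over $(\xi,\vp)$.

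Every solution in the statement lies on this graph for all large $S$. Indeed, $P\to0$. Also $\zeta=O(e^{-\gamma s})$, by Lemma~\ref{lem:rate}(b) and Theorem~\ref{thm:post}(c), with $\psi$ and $P$ regarded as known functions. We conclude as in the proof of Theorem~\ref{thm:main}(3). The inclusions $W_S\subset W_{S'}$ are now open by invariance of domain.
\end{proof}

\subsection{Resonant frequencies}

Let $\langle g\rangle(\vp)=\lim_{T\to\infty}T^{-1}\int_0^Tg(\vp+\omega t)\,dt$. This limit is uniform, and it is the sum of the Fourier modes of $g$ with $l\cdot\omega=0$.

\begin{proposition}\label{prop:lock}
Let $\TT$ be Lagrangian, and suppose that $|l\cdot\omega|\ge c|l|^{-\tau}$ whenever $l\cdot\omega\ne0$. Let $z^0$ be the orbit with phase $\lambda$, and assume that $\langle\Gamma\rangle(\lambda)$ is invertible. There is a solution with profile $(v,a)$ and $z-z^0\to0$ if and only if
\[
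\partial_\vp\langle V_2\rangle(a,\lambda)=0 .
\]
\end{proposition}

\begin{proof}
Suppose that such a solution exists, so that $\psi\to0$ and $I\to0$. We first prove that $tI\to0$. Otherwise there are $t_n\to\infty$ such that $b_n=|I(t_n)|$ satisfies $t_nb_n\ge c_0>0$. For $t\ge t_n$ we have $t^{-2}\le b_n^2/c_0^2$, and $|\dot I|\le C(|I|^2+t^{-2})$. So, for small fixed $\theta>0$,
\[
|I-I(t_n)|\le C\theta b_n\qquad\text{on }[t_n,t_n+\theta/b_n].
\]
Integrate $\dot\psi=\Gamma(\vp)I+O(b_n^2)$ over this interval, whose length tends to infinity. The increment of $\psi$ is
\[
\theta\,\langle\Gamma\rangle(\lambda)\,I(t_n)/b_n+O(\theta^2)+o(1).
\]
For small $\theta$ this stays away from $0$, which contradicts $\psi\to0$. Hence $tI\to0$.

Now \eqref{zeq} gives $\dot I=t^{-2}\big(\partial_\vp V_2(a,\omega t+\lambda)+o(1)\big)$. Integrating from infinity, we get $tI\to-\partial_\vp\langle V_2\rangle(a,\lambda)$. So this vector vanishes.

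Conversely, write \eqref{Peq} as $Z'=X(\vp,y,P)+O(t^{-2/3})$, where $Z=(\psi,P)$. The variable $\hat Z=(\hat\psi,\hat P)=Z-t^{-1}\DD(X-\langle X\rangle)$ satisfies
\[
\hat Z'=\langle X\rangle(\lambda+\hat\psi,y,\hat P)+O(t^{-2/3}).
\]
By hypothesis $\langle X\rangle(\lambda,a,0)=0$. So $(y-a,y',\hat Z)$ satisfies an equation of type \eqref{abs}--\eqref{hyp}, and Theorem~\ref{thm:post} gives a solution that tends to $0$.
\end{proof}

\begin{remark}\label{rem:rate}
The first step of this proof shows that, for Lagrangian tori with $\langle\Gamma\rangle$ invertible, the rate in Theorem~\ref{thm:main}(2) can be replaced by convergence of $z$ to some orbit on $\TT$. For a binary whose mutual distance stays between two positive constants, no further assumption is needed. Its Kepler integrals have derivative $O(t^{-2})$, so it approaches an ellipse at the rate $O(1/t)$.
\end{remark}

In the plane, identified with $\mathbb C$, let $Q=\sum m_ir_i^2$ be the quadrupole moment of a cluster. Put $l_0=(0,0,-1,3)$. The following is proved in Appendix~\ref{app}.

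\begin{proposition}\label{prop:torus}
For suitable masses, the planar three-body problem has a Lagrangian torus such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\omega=(\omega_1,\omega_2,3\omega_4,\omega_4)$, and $(\omega_1,\omega_2,\omega_4)$ is Diophantine;
\item the rotation by an angle $\theta$ acts on it by $\vp\mapsto\vp+(0,0,\theta,\theta)$;
\item $\langle\Gamma\rangle$ is everywhere invertible;
\item the Fourier coefficient $Q_{l_0}$ of $Q$ on the torus is not zero.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nondio}(2)]
Let $C_1$ be the cluster of Proposition~\ref{prop:torus}. The Legendre expansion gives
\[
V_2(a,\cdot)=c_1\sum_{i\in C_1}m_i|r_i|^2+\tfrac34\Re(\overline\kappa\,Q),\qquad
\kappa=\sum_{\beta\ne1}M_\beta\frac{(a_1-a_\beta)^2}{|a_1-a_\beta|^5},
\]
with $c_1$ a constant. The sum defining $\kappa$ has one or two terms. Their arguments are equal in the collinear cases and differ by $2\pi/3$ in the equilateral case. Hence $\kappa\ne0$.

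By (i), the resonant modes are the multiples $jl_0$. By (ii), such a mode is multiplied by $e^{2ij\theta}$ under rotation. So only $j=0$ occurs in $\sum m_i|r_i|^2$, and only $j=1$ occurs in $Q$. Therefore
\[
\langle V_2\rangle(a,\vp)=\text{const}+\tfrac34\Re\big(\overline\kappa\,Q_{l_0}e^{il_0\cdot\vp}\big).
\]
By (iv), the critical set of this function consists of two subtori $\{l_0\cdot\vp=\text{const}\}$. By (i) and (iii), Proposition~\ref{prop:lock} applies. The reduced frequencies are $(\omega_1,\omega_2,2\omega_4)$, which is a Diophantine vector.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:torus}}\label{app}

Take masses $1,\eps\mu_1,\eps\mu_2$. In heliocentric coordinates with rescaled momenta, the Hamiltonian is
\[
H=\sum_{j=1}^2\Big(\frac{|p_j|^2}{2\mu_j}-\frac{\mu_j}{|q_j|}\Big)+\eps\Big(\frac{|p_1+p_2|^2}2-\frac{\mu_1\mu_2}{|q_1-q_2|}\Big).
\]
In Delaunay variables $(L_j,\ell_j,G_j,g_j)$ it reads $H=h(L)+\eps f(L,\ell,G,g_1-g_2)$, where $h=-\sum\mu_j^3/(2L_j^2)$. The eccentricities are given by $e_j^2=1-G_j^2/L_j^2$. For a small $\beta>0$, choose
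\[
L^0=(2/51,\,1),\qquad G^0=(1/51,\,1/2),\qquad \mu_1=L_1^0\beta^{-1/2},\qquad \mu_2=1 .
\]
At $L^0$ the semimajor axes are $\beta$ and $1$, and the mean motions are $n=(\beta^{-3/2},1)$.

\emph{Step 1. The secular system.} Let $F$ be the average of $f$ over $\ell$. The kinetic part contributes a function of $L$ only. The classical quadrupole and octupole expansion (see \cite{Fej02}) gives $F(L^0,\cdot)=\text{const}-\frac18\mu_1\beta^2S_\beta$, where
\begin{gather*}
S_\beta=S^{(0)}(G)+\beta S^{(1)}(G)\cos(g_1-g_2)+O(\beta^2),\\
S^{(0)}=(2+3e_1^2)G_2^{-3},\qquad S^{(1)}=-\tfrac{15}8e_1(4+3e_1^2)\,e_2G_2^{-5}.
\end{gather*}
The frequencies $\nu_j=\partial_{G_j}S^{(0)}$ are
\[
\nu_1=-6G_1(L_1^0)^{-2}G_2^{-3},\qquad \nu_2=-3(2+3e_1^2)G_2^{-4}.
\]
At $G^0$ they equal $-612$ and $-204$, so $\nu_1=3\nu_2$. The Hessian of $S^{(0)}$ is invertible, because its diagonal entries have opposite signs.

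The function $S_\beta$ depends on a single angle, and $\nu_1\ne\nu_2$. So, for small $\beta$, it has action-angle variables $(\hat G,\hat g)$ near $G^0$, with generating function
\[
\hat G\cdot g+\beta b(\hat G)\sin(g_1-g_2)+O(\beta^2),\qquad b=-S^{(1)}/(\nu_1-\nu_2).
\]
In these variables $S_\beta=S^{(0)}(\hat G)+O(\beta^2)$. Hence there is $G^\beta=G^0+O(\beta^2)$ at which the frequencies are still $(-612,-204)$ and the Hessian is invertible.

We compute the coefficient of $e^{i(3\hat g_2-\hat g_1)}$ in $\mu_1q_1^2+q_2^2$ on the torus $L=L^0$, $\hat G=G^\beta$. The first summand is $O(\beta^{3/2})$. The average of $q_2^2$ over $\ell_2$ is $\frac52e_2^2e^{2ig_2}$. Up to $O(\beta^2)$, and with $\vartheta=\hat g_1-\hat g_2$,
\[
G_2=\hat G_2-\beta b\cos\vartheta,\qquad g_2=\hat g_2-\beta\,\partial_{G_2}b\,\sin\vartheta .
\]
The coefficient is therefore
\begin{equation}\label{coef}
\tfrac52\,\beta\,e_2^3\,\partial_{G_2}(b/e_2)+O(\beta^{3/2}).
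\end{equation}
Now $b/e_2$ is a nonvanishing function of $G_1$ divided by $G_2^5(\nu_1-\nu_2)$. The derivative of this denominator with respect to $G_2$ is $G_2^4(2\nu_1-\nu_2)$, which is not zero at $G^0$. We fix $\beta$ so small that \eqref{coef} is not zero, and such that $n$ is Diophantine.

\emph{Step 2. Normal form.} Give weight $1$ to $L-L^0$ and weight $2$ to $\eps$. The terms of $H$ that depend on $\ell$ are divisible by $\eps$. Those of lowest weight are removed by the time-one map of a function $\chi$, obtained by inverting $n\cdot\partial_\ell$. All the new terms have higher weight, since brackets with $h-n\cdot(L-L^0)$, with $\eps f$ and with $\chi$ raise the weight by at least one. After finitely many steps, which are $O(\eps)$-close to the identity and commute with rotations,
\[
H=h(L)+\eps F_\eps(L,G,g_1-g_2)+R .
\]
Here $F_\eps$ is analytic in $\eps$, $F_0=F$, and $R=O(\eps^{12})$ on complex domains with $L-L^0=O(\eps)$.

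The function $F_\eps$ has action-angle variables as in Step 1, which depend analytically on $(L,\eps)$. The symplectic extension of this change shifts $\ell$ by a function independent of $\ell$, and preserves $G_1+G_2$. We obtain actions $\mathsf A=(L,\hat G)$ in which $H=\HH_\eps(\mathsf A)+R$, with $\HH_\eps=h+\eps\hat F_\eps$.

By Step 1, $\partial_{\hat G}\hat F_0(L^0,G^\beta)=(3\nu,\nu)$ for some $\nu\ne0$. The implicit function theorem gives $\mathsf A_\eps=(L^0,G^\beta)+O(\eps)$ such that
\[
\nabla\HH_\eps(\mathsf A_\eps)=\omega:=(n_1,n_2,3\eps\nu,\eps\nu),\qquad D^2\HH_\eps(\mathsf A_\eps)^{-1}=O(1/\eps).
\]

\emph{Step 3. The invariant torus.} We pass to a rotating frame, a device also used in \cite{Fej04}. Choose $c$ such that $(3\nu+c,\nu+c)$ is Diophantine, and let
\[
H^c=H+\eps c(G_1+G_2),\qquad \omega^c=\omega+\eps c\,(0,0,1,1).
\]
For $\tau$ large, the set of $\eps\in(\eps_0/2,\eps_0)$ for which $|l\cdot\omega^c|<\eps_0^3|l|^{-\tau}$ for some $l\ne0$ has measure $O(\eps_0^3)$. Indeed, if $\eps_0$ is small, the vectors $l$ with $l_3=l_4=0$ exclude nothing. For the others, the derivative of $l\cdot\omega^c$ with respect to $\eps$ is bounded below by a power of $1/|l|$. So there are arbitrarily small $\eps$ with $|l\cdot\omega^c|\ge\eps^3|l|^{-\tau}$ for all $l\ne0$.

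We use the following form of the KAM theorem \cite[Theorem A]{CK}. Let $\HH(\mathsf A)+R$ be real analytic for $|\mathsf A-\mathsf A_0|<r$ and for angles in a strip of fixed width. Put $\mathsf K=\sup|D^2\HH|$, $\mathsf T=|D^2\HH(\mathsf A_0)^{-1}|$ and $\mathsf P=\sup|R|$. Suppose that $\nabla\HH(\mathsf A_0)$ is Diophantine with constant $\mathsf c\le r/\mathsf T$, and that $(\mathsf{TK})^4\mathsf{KP}/\mathsf c^2$ is small enough. Then there is an analytic Lagrangian invariant torus
\[
\vp\mapsto\big(\vp+f_1(\vp),\ \mathsf A_0+f_2(\vp)\big)
\]
with linear flow of frequency $\nabla\HH(\mathsf A_0)$, and $|f_1|$, $|Df_1|$, $\mathsf K|f_2|/\mathsf c$ are at most $C(\mathsf{TK})^3\mathsf{KP}/\mathsf c^2$.

We apply this to $H^c$ with $r=\eps$ and $\mathsf c=\eps^3$. Here $\mathsf K$ is of order one, $\mathsf T=O(1/\eps)$ and $\mathsf P=O(\eps^{12})$. We obtain a torus $\TT$ with frequency $\omega^c$, on which $f_1$, $Df_1$ and $f_2$ are $O(\eps^3)$.

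\emph{Step 4. Properties (i)--(iv).} The first integral $G_1+G_2$ is constant on $\TT$, since the orbits of $H^c$ are dense in it. As $\TT$ is Lagrangian, the generator of rotations is tangent to $\TT$. It commutes with the linear flow, so it is constant in the coordinate $\vp$. It moves $\vp+f_1(\vp)$ with velocity $(0,0,1,1)$, and averaging over $\vp$ shows that it equals this vector. This proves (ii). It follows that $\TT$ is invariant under $H$, with frequency $\omega$. Since $(\omega_1,\omega_2,2\omega_4)=(\omega_1^c,\omega_2^c,\omega_3^c-\omega_4^c)$, we get (i).

The map
\[
(\vp,I)\mapsto\big(\vp+f_1,\ \mathsf A_\eps+f_2+(\mathrm{Id}+Df_1)^{-\top}I\big)
\]
is symplectic and gives coordinates as in \eqref{torus}. In these coordinates $\Gamma(\vp)=D^2\HH_\eps(\mathsf A_\eps)+O(\eps^3)$, uniformly in $\vp$. The inverse of the first term is $O(1/\eps)$, so (iii) holds for small $\eps$.

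Finally, $Q=\eps(\mu_1q_1^2+q_2^2)+O(\eps^2)$. As $\eps\to0$, the parametrization of $\TT$ converges uniformly to that of the torus of Step 1, up to a shift of $\ell$ that does not affect averages over $\ell$. So $Q_{l_0}/\eps$ tends to the nonzero number \eqref{coef}, which proves (iv). \qed

\end{document}
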